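\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\tM}{\widetilde M}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title{Enumeration of rational curves with unbalanced normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the rational curves of degree $d$ in $\PP^n$ that pass through $d+k+1$ general points, meet a general line, and have a normal summand of unusually low degree $d+k$. The locus of curves with such a summand may have any codimension. In $\PP^3$ we obtain a count for every unbalanced normal type of a nondegenerate curve.
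\end{abstract}
\maketitle

The normal bundle of an immersed rational curve $f:\PP^1\to\PP^n$ of degree $d$ splits as
$$N_f\simeq\bigoplus_{i=1}^{n-1}\OO(d+b_i),\qquad b_1\le\dots\le b_{n-1},\quad \sum b_i=2d-2.$$
We call $(b_i)$ the \emph{normal type} of $f$. A nondegenerate curve has $b_1\ge2$, and Sacchiero \cite{S} showed that all types with $b_1\geq 2$ occur. In particular, the $b_i$ of a general curve of degree $d\ge n$ differ by at most 1. One would like to know how many curves of a given special type satisfy given incidence conditions.

Ran \cite[Theorem 9.1]{R} treated this problem when $(d,n)$ is a \emph{perfect pair}, meaning that $n-1$ divides $2d-2$. The curves of special type then form a divisor, and he gave a weighted count of them in any pencil defined by incidence to general linear spaces. For other pairs there is no such divisor. Even in $\PP^3$, where every pair is perfect, a pencil meets only the first special type.

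Here we go beyond codimension 1. Fix $k\ge2$ such that
$$c:=2d-1-(k+1)(n-1)\ge1.$$
The nondegenerate curves with $b_1\le k$ form a locus of codimension $c$. Its dimension is always the number of conditions imposed by $d+k+1$ points and one line. Our main result, Theorem \ref{main}, gives the number of these curves that pass through $d+k+1$ general points and meet a general line, each counted once. The formula is an explicit finite sum of tautological integrals on spaces of stable maps to a flag variety. We also show that the number is nonzero exactly when $d\le nk+n-4$.

Ran's divisor is the case $c=1$. If $2d-2=q(n-1)+r$ with $q\ge3$ and $0\le r<n-1$, then $k=q-1$ gives the curves whose lowest summand falls below its generic value, and $c=r+1$. Thus no divisibility hypothesis is needed, and smaller values of $k$ give deeper strata. In $\PP^3$ these strata account for all unbalanced types of nondegenerate curves, and we enumerate each of them through the largest possible number of general points (Corollary \ref{space}).

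The strata in question were shown to be irreducible of the expected dimension by Eisenbud and Van de Ven \cite{EV} for $n=3$ and by Miret \cite{Mi} in general. Other strata can be reducible or too large \cite{AR,CR}. Iwasaki \cite{I} has computed expected classes of jumping loci on the open space of parametrized unramified maps. Incidence numbers require, in addition, control of the reducible curves.

The proof goes as follows. A line subbundle of the conormal bundle is a family of tangent hyperplanes, that is, a curve in the dual space (cf.\ \cite{CR}). The two curves together form a contact curve in the point-hyperplane flag variety. Contact stable maps are the zeros of a section of a vector bundle. For odd-dimensional projective spaces this was used by Amorim \cite{A} and Muratore \cite{Mu1}, and in \cite{Mu2} the reducible zeros are counted and subtracted. In the flag variety the reducible zeros have excess dimension, because every curve in a fibre of either projection is contact. We therefore blow up the boundary and pass to a subsheaf, the \emph{Gauss bundle}, which still contains the section. This kind of construction goes back to Vakil and Zinger \cite{VZ} and Hu and Li \cite{HL}, in genus 1. The hardest point is that the new section has no reducible zeros satisfying our incidence conditions.

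In \S1 we find the dimension of the space of contact curves. In \S2 we construct the Gauss bundle, and in \S3 we exclude the reducible zeros. In \S4 we compute its top Chern class. The enumerative results are stated and proved in \S5.

Two questions remain open. The first is the count for $c\ge2$ with arbitrary linear spaces as conditions, which \cite{R} allows for $c=1$. The argument of \S3 needs all conditions but one to be points, so our theorem does not contain Ran's for other pencils. The second is the count for the remaining normal types when $n\ge4$.

\subsection*{Notational conventions}
We work over $\mathbb C$, with rational Chow groups. We fix $n\ge3$ and write $\PP^n=\PP(V)$ for the space of lines in $V$. The space of binary forms of degree $j$ is $S^j$. An \emph{immersed rational curve} is an unramified map from $\PP^1$, taken up to reparametrization. It is birational onto its image, which may be singular. We use Kleiman's transversality theorem in the following form: a $\GL(V)$-invariant family of pointed curves meets general incidence conditions in the expected dimension, and transversely along its smooth locus. For stable maps see \cite{FP}.

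\section{Contact curves}

Let $X\subset\PP(V)\times\PP(V^*)$ be the flag variety $\pr vw=0$. It has dimension $2n-1$ and carries the $\OO(1,1)$-valued contact form $\pr{dv}w=-\pr v{dw}$. A tangent vector at $(v,w)$ killed by this form is a pair $\tau=(T,\eta)$ with $T\in U=w^\perp/v$ and $\eta\in U^*=v^\perp/w$. For two such vectors put
$$\{\tau,\tau'\}=\pr T{\eta'}-\pr{T'}\eta.$$
The stabilizer of $(v,w)$ in $\GL(V)$ is connected. It induces on $U\oplus U^*$ all the maps
\begin{equation}\label{stab}
(a,\ \lambda\,{}^ta^{-1}),\qquad a\in\GL(U),\ \lambda\in\mathbb C^*.
\end{equation}
In the usual Darboux coordinates
\begin{equation}\label{darboux}
v=(1,F,z),\qquad w=(-z-\pr FG,\,G,\,1),
\end{equation}
the contact form is $dz+\pr{dF}G$.

A map $u=(f,g):C\to X$ has \emph{class} $(d,k)$ if $\deg f=d$ and $\deg g=k$. We put $L=u^*\OO(1,1)$ and $\theta=\pr{df}g\in H^0(\omega_C\otimes L)$. The map is \emph{contact} if $\theta=0$.

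A first-order deformation $\delta$ of $u$ through contact maps gives a section $H_\delta=\pr{\delta f}g$ of $L$, which is unchanged by reparametrization. In the coordinates \eqref{darboux} we have $H_\delta=\delta z+\pr{\delta F}G$ and $\delta(z'+\pr{F'}G)=0$. Hence
\begin{equation}\label{ham}
H_\delta'(p)=\{\delta u(p),u'(p)\}\qquad\text{whenever }H_\delta(p)=0.
\end{equation}

Let $g\in V^*\otimes S^k$ be base-point free, with $k\ge1$. Its two partial derivatives define a map $V\otimes\OO\to\OO(k-1)^2$, whose cokernel has length $\kappa=\kappa(g)$, the degree of the ramification divisor of $g$. The kernel $K_g$ has rank $n-1$ and degree $\kappa-2k+2$. Define $K_f$ in the same way. By Euler's relation, $(f,g)$ is a contact map to $X$ iff $f\in H^0(K_g(d))$, iff $g\in H^0(K_f(k))$. If $f$ is unramified then $K_f=N_f^*(d)$. So the contact lifts of $f$ of class $(d,k)$ are the subbundles $\OO(-k)\subset N_f^*(d)$.

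Let $Z(d,k)$ be the space of contact maps $\PP^1\to X$ of class $(d,k)$, modulo reparametrization, with the scheme structure defined by $\theta=0$. We need its dimension with ramified maps included.

\begin{proposition}\label{dim}
For $d,k\ge1$, the space $Z(d,k)$ has pure dimension
$$(n-1)(d+k)+2n-3.$$
If $k\le d$, then $H^1(K_g(d))=0$ for general $g$, and the maps with $g$ general form a smooth irreducible open subset. This subset is dense, except that for $n=3$ there may be further components on which $f$ and $g$ map onto lines.
\end{proposition}

\begin{proof}
By symmetry assume $k\le d$. Let $W(d,k)$ be the scheme of base-point free contact pairs in $(V\otimes S^d)\times(V^*\otimes S^k)$. Then $Z(d,k)$ is its quotient by a 5-dimensional group. Since $W(d,k)$ is cut out by $2(d+k)$ equations, its components have dimension at least $(n-1)(d+k)+2n+2$. Its fibre over $g$ is open in the kernel of
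$$\mu_g:V\otimes S^d\to(S^{d+k-1})^2,$$
and the corank of $\mu_g$ is $j=\kappa+h^1(K_g(d))$. If $n=3$, the maps $g$ onto a line have $K_g=\OO^2$ and $j=2k-2$, and they form a locus of codimension $2k-2$. Apart from these, it suffices to show that the locus with a given corank $j>0$ has codimension greater than $j$.

First let $n=3$ and use induction on $d+k$. Suppose that $h^1(K_g(d))=0$, so $j=\kappa$. We may assume that the coordinates $g_0,g_1$ are coprime. Once they are fixed, there are finitely many possibilities for the ramification divisor $D$ of $g$. Both $g_2$ and $g_3$ lie in the linear space of forms $\varphi$ such that $(g_0,g_1,\varphi)$ is ramified along $D$. This space has dimension $r+1\ge3$. The Pl\"ucker formula gives $r\kappa\le(r+1)(k-r)$, so its codimension $k-r$ is at least $2\kappa/3$. Our locus therefore has codimension at least $4\kappa/3>j$.

Suppose next that $h^1(K_g(d))>0$, and put $d'=2k-4-d\le k-4$. Since $K_g$ has rank 2, duality gives $h^1(K_g(d))=h^0(K_g(d'-\kappa))$. As this is positive, $h^0(K_g(d'))\ge j$. So it is enough to show that the pairs $(f_1,g)$ with $0\ne f_1\in H^0(K_g(d'))$ form a family of dimension less than $4k+4$. Remove the common factor from $f_1$, leaving a map of degree $e$. For $e\ge1$ the dimension is, by induction, at most
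$$2(e+k)+8+(d'-e)\le4k.$$
For $e=0$ it is at most $(d'+4)+3(k+1)\le4k+3$. This settles the case $n=3$.

For general $n$, a functional $\lambda$ kills the image of $\mu_g$ iff all coordinates of $g$ lie in a certain subspace $S_\lambda\subseteq S^k$, which does not depend on $n$. Let $\Lambda_\rho$ be the set of $\lambda\ne0$ for which $S_\lambda$ is base-point free of codimension $\rho$. The pairs $(g,\lambda)$ with $\lambda\neq0$ and $\lambda\mu_g=0$ form a family of dimension
$$(n+1)(k+1)+\max_\rho\,\bigl(\dim\Lambda_\rho-(n+1)\rho\bigr).$$
The case $n=3$ shows that $1\le\dim\Lambda_\rho\le4\rho$ whenever $\Lambda_\rho$ is nonempty. So for $n\ge4$ the maximum is negative, which is the required estimate.
\end{proof}

\begin{corollary}\label{type}
Suppose $k\ge2$ and $c\ge1$. At a general point of the open subset in Proposition \ref{dim}, $f$ is an immersion with
\begin{equation}\label{normaltype}
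b_1=k<b_2,\qquad b_{n-1}-b_2\le1,
\end{equation}
and $f$ determines $g$.
\end{corollary}

\begin{proof}
Since $c\ge1$, we have $k\le d-2$, and there is a unique sequence \eqref{normaltype} with sum $2d-2$. By \cite{S} (see also \cite[\S2]{CR}) it is the normal type of some immersion. The conditions that $f$ be unramified and that the summand degrees of $K_f/\OO(-k)$ differ by at most 1 are open on $Z(d,k)$. Where they hold, those degrees are less than $-k$. So $\OO(-k)$ splits off and $h^0(K_f(k))=1$.
\end{proof}

\section{The Gauss bundle}

Fix $d,k\ge1$ and let $M=\overline M_{0,0}(X,(d,k))$. This is a smooth proper stack of dimension $n(d+k)+2n-4$. Near a stable map $u:C\to X$, its boundary is given by local coordinates $x_e$, one for each edge $e$ of the dual tree. We identify vertices with components and edges with nodes. For a set $S$ of edges, or a subtree $S$, write $x^S=\prod_{e\in S}x_e$.

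Call a component or a subtree \emph{mixed} if both $f$ and $g$ have positive degree on it. A component is \emph{horizontal} if only $f$ has, \emph{vertical} if only $g$ has, and \emph{pure} in either of these two cases.

Let $\tM\to M$ be the normalized blowup that makes all the ideals $(x^S,x^{S'})$ invertible. The local constructions glue by their universal property. At each point of $\tM$ the monomials $x^S$ are totally ordered by divisibility. For a vertex or edge $\alpha$, put
\begin{equation}\label{r}
r_\alpha=\text{the smallest }x^S,\text{ where $S$ is a mixed subtree containing }\alpha.
\end{equation}
If $y$ is an end of $e$, then
\begin{equation}\label{div}
r_y\mid r_e\mid x_er_y.
\end{equation}

We define an ideal $\cI$ on the universal curve $\pi:\mathcal C\to\tM$. At a smooth point of $C$ lying on $y$ it is $(r_y)$. At a node $st=x_e$, where $s$ and $t$ are coordinates on the components $y$ and $y'$, it is
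\begin{equation}\label{ideal}
\cI=(r_ys,\ r_{y'}t,\ r_e).
\end{equation}
These descriptions are compatible by \eqref{div}. Also by \eqref{div}, the completion of $\cI$ at the node is
$$r_eA\oplus r_ysA[[s]]\oplus r_{y'}tA[[t]],$$
where $A$ is the complete local ring of $\tM$. So $\cI$ is flat over $\tM$. The \emph{Gauss bundle} is
$$\cE=\pi_*(\cI\,\omega_\pi\otimes L).$$

\begin{lemma}\label{bundle}
The sheaf $\cE$ is locally free of rank $d+k-1$, and $\theta$ is a section of $\cE$.
\end{lemma}

\begin{proof}
Work \'etale locally on $M$ and choose the coordinates \eqref{darboux} generally. Then $f_0$ and $g_n$ vanish along disjoint sections $a_1,\dots,a_d$ and $a'_1,\dots,a'_k$ of the smooth locus of the curve, and $L=\OO(\sum a_i+\sum a'_j)$. On a smooth fibre,
$$F=F_0+\sum\frac{v_i}{t-a_i},\qquad G=G_0+\sum\frac{w_j}{t-a'_j}.$$
Let $B(t,t')=dt\,dt'/(t-t')^2$, which is independent of the coordinate. Let $\varepsilon_{ij}$ be the logarithmic form with residue $1$ at $a_i$, residue $-1$ at $a'_j$, and no other poles. Comparing residues gives
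$$\theta=\sum_{i,j}\pr{v_i}{w_j}\gamma_{ij},\qquad\gamma_{ij}=B(a_i,a'_j)\,\varepsilon_{ij}.$$
In local coordinates along the sections, $v_i$ and $w_j$ are regular on the base.

Suppose $t$ and $t'$ are fibre coordinates that specialize to general affine coordinates on distinct components $y$ and $y'$. They are related by a M\"obius matrix whose determinant is a unit times $x^{[y,y']}$, where $[y,y']$ is the path from $y$ to $y'$. On the special fibre this matrix has rank 1. Hence
\begin{equation}\label{kernel}
\frac{B(t,t')}{x^{[y,y']}}\ \text{ specializes to a nonzero multiple of }\ \frac{dt\,dt'}{(t-q)^2(t'-o)^2},
\end{equation}
where $q\in y$ and $o\in y'$ are the nodes on the path.

Over the divisor $x_e=0$, the form $\varepsilon_{ij}$ vanishes simply along a side of $e$ that contains neither $a_i$ nor $a'_j$. As a section of $\omega_\pi(a_i+a'_j)$ it has no other zeros. So at a smooth point of $y$ off the sections, $\gamma_{ij}$ is $x^S$ times a generator of $\omega_\pi\otimes L$, where $S$ is the subtree spanned by $y$, $a_i$ and $a'_j$. The same holds at $a_i$ and at $a'_j$. At the node in \eqref{ideal}, the factor is $x^{[a_i,a'_j]}$ if $e$ separates the two sections. It is $x^Ss$ if both lie on the side of $y$, and similarly for $y'$. Since $st=x_e$, these factors generate \eqref{ideal}.

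Thus the $\gamma_{ij}$ generate $\cI\omega_\pi\otimes L$. A globally generated sheaf on a curve of arithmetic genus 0 has no $H^1$. The lemma follows from flatness and base change.
\end{proof}

Let $\xi\in\tM$ and let $y$ be a horizontal component. Call a component $y'$ \emph{nearest} to $y$ if $g$ is nonconstant on $y'$ and $x^{[y,y']}/r_y$ is a unit at $\xi$. Such components exist by \eqref{r}. With $q=q_{y'}$ and $o$ as in \eqref{kernel}, put $\eta_{y'}=g'(o)$. For vertical $y$, make the same definitions with $f$ and $g$ exchanged.

\begin{lemma}\label{zeros}
Suppose the section $\theta$ of $\cE$ vanishes at $\xi$.
\begin{enumerate}
\item[(i)] The map $u$ is contact.
\item[(ii)] If $y$ and $y'$ meet at a node and $y\cup y'$ is mixed, then their tangent vectors there satisfy $\{\tau_y,\tau_{y'}\}=0$.
\item[(iii)] If $y$ is horizontal, there are constants $c_{y'}\ne0$ such that
\begin{equation}\label{pure}
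\sum_{y'\text{ nearest}}c_{y'}\frac{\pr{f(t)}{\eta_{y'}}}{(t-q_{y'})^2}=0
\end{equation}
identically on $y$. The dual statement holds if $y$ is vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta\in\mathfrak m_\xi\cI\omega_\pi\otimes L$, which gives (i).

In (ii), $r_e=x_e$. Expand $F=F_0+F_1s+F_2t+\cdots$ in pure powers of $s$ and $t$, and likewise $G$. The constant term of $\theta/(ds/s)$ is $x_e(\pr{F_1}{G_2}-\pr{F_2}{G_1})$ modulo $x_e^2$. It lies in $\mathfrak m_\xi x_e$, so (ii) follows.

For (iii), normalize $g_n=1$. Then $dg=-\sum\tilde w_jB(\,\cdot\,,a'_j)$, where $\tilde w_j\in V^*$ is the residue of $g$ at $a'_j$. Divide by $r_y$ and restrict to $y$. By \eqref{kernel}, only the $a'_j$ on nearest components contribute, and those on $y'$ add up to a nonzero multiple of $\eta_{y'}\,dt/(t-q_{y'})^2$. Now use that $\theta/r_y=-\pr f{dg/r_y}$ vanishes on $y$.
\end{proof}

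\section{Reducible curves through general points}

Put $m=d+k+1$ and fix a line $\ell\subset\PP^n$.

\begin{proposition}\label{boundary}
Let $P_1,\dots,P_m\in\PP^n$ be general. Then the section $\theta$ of $\cE$ has no zero at which $C$ is reducible and $f(C)$ contains all the $P_i$ and meets $\ell$.
\end{proposition}

The proof occupies this section. We suppose that such zeros exist and derive a contradiction in six steps.

\subsection*{Step 1: Moving the points}
There is a smooth irreducible variety $\cW$ parametrizing such zeros together with points $p_0,\dots,p_m$, such that $f(p_0)\in\ell$ and
$$(P_1,\dots,P_m)=(f(p_1),\dots,f(p_m)):\cW\to(\PP^n)^m$$
is dominant. We place each $p_i$ on a specified noncontracted component, possibly at a node. We may assume that the labelled dual tree, and all coincidences among the $p_i$ and the nodes, are constant on $\cW$. We work at a general point of $\cW$.

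A tangent vector $\delta$ to $\cW$ preserves the nodes, so it gives a section $H_\delta\in H^0(C,L)$. We have $H_\delta(p_i)=\pr{\delta P_i}{g(p_i)}$, and by generic smoothness the $\delta P_i$ can be chosen arbitrarily. Since $h^0(C,L)=m$, it follows that
\begin{equation}\label{iso}
H^0(C,L)\longrightarrow\bigoplus_{i=1}^mL|_{p_i}\quad\text{is an isomorphism.}
\end{equation}
Since $L$ has nonnegative degree on each component, any section of $L$ on a connected subcurve extends to $C$.

\subsection*{Step 2: Active components}
Arrange the noncontracted components in a tree, rooted at the one carrying $p_0$. The \emph{children} of $y$ are of two kinds:
\begin{itemize}
\item the points $p_i$, $i\ge1$, placed on $y$;
\item the noncontracted components reached from $y$, moving away from the root, either directly or through contracted components only.
\end{itemize}
Each child is attached at a point of $y$. Let $o_y\in y$ be the node leading to the root, or $p_0$ if $y$ is the root.

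Let $C^y$ be the union of $y$ and everything beyond it, and put
$$\sigma(y)=h^0(C^y,L)-\#\{i\ge1:p_i\text{ is placed on }C^y\},\qquad\sigma(p_i)=0.$$
By \eqref{iso}, $\sigma(y)\ge0$, with equality at the root. Writing $d_y=\deg L|_y$, we have
\begin{equation}\label{slack}
\sigma(y)=d_y+1+\sum_{y'\text{ a child of }y}(\sigma(y')-1).
\end{equation}

If $\sigma(y')=0$, a section of $L$ on $C^{y'}$ is determined by its values at the $p_i$ placed there, and its value at $o_{y'}$ is arbitrary. By \eqref{iso}, the points where the children with $\sigma=0$ are attached therefore impose independent conditions on $H^0(y,L)$. So there are at most $d_y+1$ such children. If $\sigma(y)=0$, there are exactly $d_y+1$, by \eqref{slack}.

Call the root \emph{active}. Call a child of an active component \emph{active} if it has $\sigma=0$, and \emph{passive} otherwise. The \emph{frame} of an active component $y$ consists of $o_y$ and the points where its active children are attached. It has $N_y=d_y+2$ members.

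\subsection*{Step 3: Rigidity}
We associate to each active component $y$ a point of a $\GL(V)$-space $R_y$.

If $y$ is mixed, take the contact map $u|_y$ together with its frame. By Proposition \ref{dim}, the space $R_y$ of such pointed maps has dimension $nN_y-1$.

If $y$ is pure of degree $b$, take only the images of the frame points. These are $b+2$ linearly dependent points in a fibre $\PP^{n-1}$ of one projection of $X$. Let $R_y$ be the variety of such tuples. For $b\le n-1$ it is irreducible of dimension
$$n+(b+1)(n-1)+b=nN_y-1.$$
For $b\ge n$ its dimension is $n+(b+2)(n-1)<nN_y-1$.

Let $R\subset\prod R_y$ be defined by requiring that the points of attachment match in $X$ and that $f(p_0)\in\ell$. Suppose there are $v$ active components and $m'$ active points $p_i$, so that $\sum N_y=2v-1+m'$. Since $X$ is homogeneous,
$$\dim R\le\sum(nN_y-1)-(v-1)(2n-1)-(n-1)=nm'.$$
But $\cW\to R\to(\PP^n)^{m'}$ is dominant. So $\cW$ dominates a component of $R$, and this component is generically finite over $(\PP^n)^{m'}$. Moreover, no $R_y$ can be replaced by an invariant subset of dimension less than $nN_y-1$. We draw three conclusions.
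\begin{enumerate}
\item[(a)] The points of each frame are distinct. On a mixed active component, $df$ and $dg$ are nonzero at the frame. A pure active component of degree $b$ is a rational normal curve in a $\PP^b$, and any $b+1$ of its frame points span this $\PP^b$.
\item[(b)] A tangent vector to $\cW$ that fixes the active $P_i$ maps to zero in $R$.
\item[(c)] We may \emph{reglue} at an active component $y$ other than the root, by applying an element of the stabilizer of $u(o_y)$ to the active part of $C^y$. This stays within our component of $R$, since the stabilizer is connected. So the gluing is general, and every infinitesimal regluing has the same image in $R$ as some tangent vector to $\cW$.
\end{enumerate}

\subsection*{Step 4: Passive components}
For a passive component $y'$, put $u_{y'}=u(o_{y'})$ and let $\tau_{y'}$ be its tangent vector there. Choose a section of $L$ on $C^{y'}$ with a simple zero at $o_{y'}$, and extend it by zero to $C$. By \eqref{iso}, this section is $H_\delta$ for a tangent vector $\delta=\delta_{y'}$ that fixes all the active $P_i$. By (b), $\delta_{y'}$ maps to zero in $R$. By \eqref{ham},
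\begin{equation}\label{passive}
\{\delta_{y'}u_{y'},\tau_{y'}\}\ne0,\qquad
\{\delta_{y'}u_{y''},\tau_{y''}\}=0\quad\text{for all passive }y''\ne y'.
\end{equation}

In particular $u_{y'}$ moves, so $y'$ is not attached at a frame point. Now a maximal contracted connected subcurve meets at least three other components. It follows that an active component meets its parent directly, at a node.

If the parent of $y'$ is horizontal, then $\delta_{y'}$ fixes the constant value of $g$ on the parent. So $\delta_{y'}u_{y'}\in U$, and \eqref{passive} shows that $g$ is nonconstant on $y'$. The dual statement holds for a vertical parent.

\subsection*{Step 5: Mixed components}
Suppose a mixed active component $y$ has a passive child $y'$, and let $\tau_y$ be the tangent vector of $y$ at the point of attachment. Since $\delta_{y'}$ fixes the map $u|_y$, the vector $\delta_{y'}u_{y'}$ is a nonzero multiple of $\tau_y$. So \eqref{passive} gives $\{\tau_y,\tau_{y'}\}\ne0$. It also gives $\{\tau_y,\tau_{y''}\}=0$ for any other child $y''$ attached at that point, which contradicts the first inequality applied to $y''$. Hence there is no other child there, and $y$ meets $y'$ at a node. This contradicts Lemma \ref{zeros}(ii).

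Thus mixed active components have no passive children. Nor can two of them meet: by (a), (c) and \eqref{stab}, their tangent vectors would have $\{\tau_y,\tau_{y'}\}\ne0$. Since $C$ is reducible, some active component must be pure.

\subsection*{Step 6: Pure components}
Let $\Sigma$ be the set of pure active components $y$ for which $r_y$ is smallest. We describe the horizontal members of $\Sigma$; the vertical ones are dual.

Every component nearest to $y\in\Sigma$ is the parent or a child of $y$. Otherwise, the first noncontracted component $y''$ on the path to it is horizontal. It is then active by Step 4, and $r_{y''}$ properly divides $r_y$, which is impossible.

If a nearest component $y'$ is active, call the node $e=y\cap y'$ \emph{short}. Then either $y'$ is mixed, or $y'$ is a vertical member of $\Sigma$ and $y$ is nearest to it. By Lemma \ref{zeros}(ii), $h_e=\{\tau_y,\tau_{y'}\}$ vanishes identically on $\cW$.

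Let $t_0,\dots,t_{b+1}$ be the frame of $y$. Dividing $f$ by $\prod(t-t_j)$, we can write
$$f(t)=\sum_j\frac{z_j}{t-t_j},\qquad z_j\in V,\quad\sum z_j=0.$$
By (a), the point of $R$ determines the $z_j$ up to a common scalar. With the notation of \eqref{pure}, put
$$\Phi_y=\sum_{y'\text{ nearest}}\Phi_{y,y'},\qquad
\Phi_{y,y'}=c_{y'}\sum_{j:\ t_j\ne q_{y'}}\frac{\pr{z_j}{\eta_{y'}}}{q_{y'}-t_j}.$$
We regard $\Phi_y$ as a function of the distinct points among the $t_j$ and the $q_{y'}$, with everything else held constant. If $q_{y'}=t_i$, then $\pr{z_i}{\eta_{y'}}=0$ because $y'$ is contact. So the partial derivatives of $\Phi_y$ are exactly the residues of the left side of \eqref{pure}. Therefore $d\Phi_y=0$.

Now let $\delta$ be a first-order deformation that is zero in $R$. It changes only the $t_j$ and the $q_{y'}$ in the description of $y$.

If $y'$ is passive, then $\Phi_{y,y'}=c_{y'}\pr{f(q_{y'})}{\eta_{y'}}$. So $\delta\Phi_{y,y'}$ is a fixed nonzero multiple of $\{\delta u_{y'},\tau_{y'}\}$.

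If $y'$ is active, with $q_{y'}=t_i$, then $\Phi_{y,y'}=c_{y'}\pr T{\eta_{y'}}$, where $T=\sum_{j\ne i}z_j/(t_i-t_j)$ is the tangent vector of $y$ at the short node $e$. We have
$$\delta h_e=\pr{\delta T}{\eta_{y'}}+\pr T{\delta\eta_{y'}}.$$
The first term is $\delta\Phi_{y,y'}/c_{y'}$. The second is zero if $y'$ is mixed, and is a fixed nonzero multiple of $\delta\Phi_{y',y}$ if $y'$ is vertical.

The short nodes form a forest. So we can choose weights $\nu_y\neq0$ for $y\in\Sigma$ such that, at each short node joining two members of $\Sigma$, these two terms have the same coefficient in $\sum\nu_y\,\delta\Phi_y$. Since this sum is zero, we obtain
\begin{equation}\label{relation}
\sum_{e\text{ short}}\alpha_e\,\delta h_e+\sum_{y'}\alpha_{y'}\{\delta u_{y'},\tau_{y'}\}=0.
\end{equation}
The second sum is over the passive components nearest to a member of $\Sigma$. All the coefficients are nonzero and independent of $\delta$, and the two sums are not both empty.

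If some $y'$ occurs in the second sum, take $\delta=\delta_{y'}$. All the $\delta h_e$ vanish, so \eqref{relation} contradicts \eqref{passive}.

Otherwise \eqref{relation} involves only the active part of $C$, and holds for every deformation of that part that is zero in $R$. Choose a short node $e$. By (a) and \eqref{stab}, there is an infinitesimal regluing $\delta_1$ at $e$ with $\delta_1h_e\ne0$. It preserves the vanishing of $h_{e'}$ at every other short node $e'$. By (c), some tangent vector $\delta_2$ to $\cW$ has the same image in $R$ as $\delta_1$, and $\delta_2h_{e'}=0$ at all short nodes. Applying \eqref{relation} to $\delta_1-\delta_2$ gives $\delta_1h_e=0$. This contradiction proves Proposition \ref{boundary}.\qed

\section{The top Chern class of the Gauss bundle}

By a \emph{stable tree} $\Gamma$ we mean a tree whose vertices $y$ carry classes $\beta_y\in\mathbb Z_{\ge0}^2$ with sum $(d,k)$, and whose vertices of class 0 have valence at least 3. Let $M_\Gamma$ be the fibre product, over the edges, of the stacks $\overline M_{0,\mathrm{val}(y)}(X,\beta_y)$. It maps to $M$ by gluing. On $M_\Gamma$ we have:
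\begin{itemize}
\item for each vertex $y$, the K-theory class $E_y=R\pi_{y*}(\omega_{\pi_y}\otimes L)$, where $\pi_y$ is the universal curve of that factor;
\item for each edge $e$, the fibre $L_e$ of $L$ at the node, and the cotangent classes $\psi_e,\psi'_e$ of its two branches.
\end{itemize}

We now define a class $Q_\Gamma$ on $M_\Gamma$. Give the edges variable lengths $l_e\ge0$. For a vertex or edge $\alpha$, let $\rho_\alpha(l)$ be the least total length of a mixed subtree containing $\alpha$. Cut the orthant of lengths into simplicial cones on which all the $\rho_\alpha$ are linear. On each cone $\sigma$, regard the $l_e$ as formal divisor classes and put
\begin{equation}\label{piece}
\Pi_\sigma=c_{d+k-1}\Bigl(\sum_yE_y\otimes\OO(-\rho_y)+\sum_eL_e\otimes\OO(-\rho_e)\Bigr).
\end{equation}
Suppose $\sigma$ is defined by independent linear forms $\phi_{\sigma,i}(l)\ge0$, with determinant $\Delta_\sigma$. Put
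\begin{equation}\label{brion}
\Pi_\Gamma=\prod_el_e\cdot\sum_\sigma\frac{|\Delta_\sigma|\,\Pi_\sigma}{\prod_i\phi_{\sigma,i}}.
\end{equation}
This is the localization formula for the direct image of a piecewise polynomial class under a toric modification of affine space \cite[\S\S4--5]{B}. In particular, $\Pi_\Gamma$ is a polynomial in the $l_e$, with coefficients in $A^*(M_\Gamma)$, and it does not depend on the subdivision. To obtain $Q_\Gamma$, keep the monomials of $\Pi_\Gamma$ that are divisible by $\prod l_e$, divide them by $\prod l_e$, and substitute $l_e=-\psi_e-\psi'_e$. This recipe does not involve $n$.

\begin{example}
If $\Gamma$ has one vertex, $Q_\Gamma$ is the top Chern class of $\pi_*(\omega_\pi\otimes L)$. If $\Gamma$ consists of two mixed vertices $y,y'$, then $\rho_y=\rho_{y'}=0$ and $\rho_e=l_e$, so
$$Q_\Gamma=-c_{\mathrm{top}}(E_y)\,c_{\mathrm{top}}(E_{y'}).$$
If instead $y'$ is pure, then $\rho_{y'}=l_e$, and $\psi$-classes appear once $y'$ has degree at least 2.
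\end{example}

\begin{proposition}\label{chern}
For every $\gamma\in A^*(M)$ of complementary degree,
$$\int_{\tM}c_{d+k-1}(\cE)\,\gamma=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{M_\Gamma}Q_\Gamma\,\gamma.$$
\end{proposition}

\begin{proof}
We deform to the normal cones of all the boundary branches at once. Let $\epsilon$ be the coordinate on $\mathbb A^1$, and let $\mathcal M\to M\times\mathbb A^1$ be the blowup that makes each ideal $(x_e,\epsilon)$ invertible. Let $\lambda_e$ be $x_e$ divided by a generator of this ideal. The charts of $\mathcal M$ are indexed by sets $S$ of edges, and have equations
$$x_e=\lambda_e\epsilon\quad(e\in S),\qquad \epsilon=x_ex'_e\quad(e\notin S).$$
For $e\notin S$, $\lambda_e$ is a unit. The $\lambda_e$ with $e\in S$ are coordinates on a direct factor of the chart.

So $\mathcal M$ is flat over $\mathbb A^1$ with reduced special fibre. The cycle of this fibre is the image of $\sum[Y_\Gamma]/|\Aut\Gamma|$. Here $Y_\Gamma$ is the fibre product over $M_\Gamma$ of the bundles $\PP(N_e\oplus\OO)$, and $N_e$ is the normal line belonging to $e$, with $c_1(N_e)=-\psi_e-\psi'_e$. On $Y_\Gamma$, the equation $\lambda_e=0$ defines the zero section if $e$ is an edge of $\Gamma$. At any other node, $\lambda_e$ is a unit.

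Repeat the constructions of $\tM$ and $\cI$ over $\mathcal M$, using the monomials $\lambda^S$ in place of $x^S$. By the description of the charts, the modification is locally toric in the $\lambda_e$. It is flat over $\mathbb A^1$ and induces a birational modification $\widetilde Y_\Gamma$ of each $Y_\Gamma$. Since $\lambda_e\mid x_e$, the relations \eqref{div} still hold. So $\cI$ is still flat, and $R\pi_*(\cI\omega_\pi\otimes L)$ is a perfect complex. For $\epsilon\ne0$ it is $\cE$.

Over $\widetilde Y_\Gamma$ the nodes indexed by $\Gamma$ persist. Taking residues at them gives an exact sequence
$$0\to\bigoplus_y r_y\,\omega_{\pi_y}\otimes L\to\cI\omega_\pi\otimes L\to\bigoplus_er_eL_e\to0.$$
The divisor of $r_\alpha$ corresponds to the piecewise linear function $\rho_\alpha$. So $c_{d+k-1}$ of our complex on $\widetilde Y_\Gamma$ is the piecewise polynomial class \eqref{piece}. Its direct image on $Y_\Gamma$ is \eqref{brion}, with $l_e$ the class of the zero section of $\PP(N_e\oplus\OO)$. Along that $\PP^1$-bundle, $1$ pushes forward to $0$, and $l_e^j$ pushes forward to $c_1(N_e)^{j-1}$ for $j\ge1$. Hence the direct image on $M_\Gamma$ is $Q_\Gamma$. The proposition follows by conservation of number.
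\end{proof}

\section{Enumerative results}

Let $\mathcal H_a=\pi_*\bigl(c_1(f^*\OO(1))^a\bigr)\in A^{a-1}(M)$ be the class of incidence to a linear space of codimension $a$ in $\PP^n$.

\begin{theorem}\label{main}
Let $n\ge3$, $k\ge2$ and $2d-2\ge(k+1)(n-1)$. Consider the immersed rational curves of degree $d$ in $\PP^n$ that pass through $d+k+1$ general points, meet a general line, and whose normal bundle has a summand of degree at most $d+k$.
\begin{enumerate}
\item[(i)] There are finitely many such curves, and all have normal type \eqref{normaltype}. Their number, each counted once, is
\begin{equation}\label{formula}
J_n(d,k)=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{M_\Gamma}Q_\Gamma\;\mathcal H_{n-1}\,\mathcal H_n^{\,d+k+1},
\end{equation}
where the sum is over the stable trees of total class $(d,k)$.
\item[(ii)] We have $J_n(d,k)>0$ if and only if $d\le nk+n-4$.
\end{enumerate}
\end{theorem}

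\begin{proof}
(i) The curves in question are nondegenerate, so they lift to contact maps of class $(d,k')$ with $1\le k'\le k$. The incidence conditions have total codimension $(n-1)m+n-2=\dim Z(d,k)$. By Proposition \ref{dim} and Kleiman's theorem, $k'=k$. The solutions in $Z(d,k)$ are finite in number and avoid any given invariant subset of smaller dimension. Maps onto lines do not occur. So every solution is a transverse one, at a smooth point of $Z(d,k)$ to which Corollary \ref{type} applies.

Kleiman's theorem also shows that the $P_i$ and the points on $\ell$ are smooth points of the image. The secant lines of a curve have codimension at least $2n-4>n-2$ among all lines, so $\ell$ is met only once. Thus each of our curves corresponds to exactly one solution $(f,g,p_0,\dots,p_m)$.

On the $(m+1)$-fold fibre product of $\mathcal C$ over $\tM$, the section $\theta$ and the linear equations of the $P_i$ and of $\ell$ together form a section of a vector bundle whose rank equals the dimension. By Proposition \ref{boundary}, this section has no zeros over the boundary. Its other zeros are the solutions just described, which are simple and have no automorphisms. So their number is
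$$\int_{\tM}c_{d+k-1}(\cE)\,\mathcal H_{n-1}\mathcal H_n^m,$$
and Proposition \ref{chern} gives \eqref{formula}.

(ii) The curve $f$ lies on the image of the scroll $\PP(K_g)$ in $\PP^n$, which has dimension at most $n-1$. The curves $g$ depend on $(n+1)k+n-3$ parameters. So $J_n(d,k)>0$ forces $m\le(n+1)k+n-3$, that is, $d\le nk+n-4$.

Conversely, assume this inequality. Let $g$ be general and let $f$ be a general section of $K_g(d)$. Since $k\le d-2$, Proposition \ref{dim} gives $H^1(K_g(d-1))=0$. So
$$K_g(d)=\bigoplus\OO(a_i),\qquad 0\le a_1\le\dots\le a_{n-1}\le d.$$
Our inequality says that $\sum a_i\le(n-2)m$. Choose $e_2,\dots,e_{n-1}$ with $a_i\le e_i\le m$ and $\sum_{i\geq2} e_i=\sum_{i\ge1}a_i$. The bidiagonal matrix with entries $t^{e_i-a_{i-1}}$ and $s^{e_i-a_i}$ defines a surjection $K_g(d)\to\bigoplus\OO(e_i)$ with kernel $\OO$. By semicontinuity,
\begin{equation}\label{vanish}
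H^0\bigl((K_g(d)/\OO f)(-m-1)\bigr)=0.
\end{equation}

A general $g$ has no flexes, so pairing with $g''$ maps the globally generated bundle $K_g(d)$ onto $\OO(d+k-4)$. By Bertini's theorem, $w=\pr{f'}{g'}=-\pr f{g''}$ has $d+k-4$ simple zeros.

Any $\sigma\in H^0(N_f(-m-1))$ satisfies $\pr\sigma g=0$, since $\deg L=m-1$. At each zero $z$ of $w$, the value $\phi_z(\sigma)=\pr\sigma{g'}(z)$ is well defined. If all these values vanish, then $\sigma-\pr\sigma{g'}f'/w$ is a section of the bundle in \eqref{vanish}, so $\sigma=0$. Thus the $\phi_z$ span the dual of $H^0(N_f(-m-1))$. A general form $D$ of degree $m+1$ takes general values at the points $z$. So by the Cauchy--Binet formula, the quadratic form
\begin{equation}\label{hessian}
\sum_z\frac{D(z)}{w'(z)}\,\phi_z^2
\end{equation}
is nondegenerate.

Let $p_0,\dots,p_m$ be the zeros of $D$. Consider a first-order deformation of the pointed contact map that fixes all the points $f(p_i)$. Then $\delta f$ represents $D\sigma$ for some $\sigma\in H^0(N_f(-m-1))$. The linearized contact equations give $\pr f{\delta g}=0$ and $\pr{f'}{\delta g}=\pr{\delta f}{g'}$. Hence, for any $\sigma_1\in H^0(N_f(-m-1))$, the expression
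$$\pr{\sigma_1}{\delta g}-\frac{\pr{\sigma_1}{g'}\pr{\delta f}{g'}}w$$
does not depend on the local lift of $\sigma_1$ to $V$. It is a meromorphic section of $L(-m-1)\simeq\omega_{\PP^1}$, with at most simple poles at the points $z$. The residue theorem says that $\sigma$ is orthogonal to $\sigma_1$ for the form \eqref{hessian}. So $\sigma=0$. Since $f$ is an immersion and $h^0(K_f(k))=1$, the deformation is trivial.

The pointed contact maps under consideration form a family of dimension $n(m+1)-1$. We have shown that the closure of its image in $(\PP^n)^{m+1}$ is a hypersurface. This hypersurface is symmetric, so it has positive degree in each factor and meets $\ell\times P_1\times\dots\times P_m$. By Kleiman's theorem, the intersection points come from general members of the family. Hence $J_n(d,k)>0$.
\end{proof}

\begin{remark}
The inequality in (ii) always holds for the largest admissible $k$, since then $2d-2<(k+2)(n-1)$. The integrals in \eqref{formula} are of a standard kind. Grothendieck--Riemann--Roch, applied to the classes $E_y$, reduces them to genus-0 descendant invariants of $X$. They can also be evaluated by torus localization, as is done for projective space in \cite{Mu1}.
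\end{remark}

In $\PP^3$ the types excluded by (ii) can be counted directly, using fewer points. Let $t_k$ be the number of rational space curves of degree $k$ tangent to $4k$ general planes. These characteristic numbers are computed by the algorithm of \cite{P}; the first values are Schubert's $t_2=4$ and $t_3=56960$.

\begin{corollary}\label{space}
Let $2\le k\le d-2$, and consider the immersed rational curves of degree $d$ in $\PP^3$ with normal bundle $\OO(d+k)\oplus\OO(3d-k-2)$. The largest number of general points on such a curve is $\min(d+k+1,4k)$.
\begin{enumerate}
\item[(i)] If $d\le3k-1$, exactly $J_3(d,k)$ of them pass through $d+k+1$ general points and meet a general line.
\item[(ii)] If $d\ge3k-1$, exactly $t_k(2k-2)^{2d-6k+3}$ of them pass through $4k$ general points and meet $2d-6k+3$ general lines.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{main}. The two upper bounds on the number of points follow from the dimension counts in its proof.

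For (ii), put $N=2d-2k+3$. For general $g$, the sections of $K_g(d)$ form a linear system of dimension $N$ on the ruled surface $\PP(K_g)$, and the general section is nowhere zero. So a general contact map with $N$ marked points amounts to a general $g$ together with $N$ general points of $\PP(K_g)$. By Kleiman's theorem we may count the latter. The surface $\PP(K_g)$ maps birationally onto the dual surface of $g$, which has degree $2k-2$. The dual surface contains a point $P$ iff $g$ is tangent to the plane $P^\perp$. So the points leave $t_k$ choices of $g$, and each line gives $2k-2$ choices of a point of $\PP(K_g)$.

Finally, $t_k>0$ by Theorem \ref{main}(ii) with $d=3k-1$. So the upper bound is attained in both cases.
\end{proof}

For example, the two parts overlap at $d=3k-1$, where they give $J_3(5,2)=8$ and $J_3(8,3)=227840$. These strata have codimension 3 and 7.

\end{document}
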